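\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\Pr{\mathbb P}
\def\1{\mathbf 1}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cU{\mathcal U}\def\cT{\mathcal T}\def\cK{\mathcal K}

\title{The MLE for the level of oscillating Brownian motion:\\
the exact rate in the stable Poisson-type limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brutsche and Rohde proved that the MLE for the level of a discretely observed oscillating Brownian motion, rescaled by the sample size $n$, converges stably to a Poisson-type limit. We determine the speed of this convergence. For the joint law of the estimator and the local time at the level, the total variation distance to the limit is of exact order $\log n/\sqrt n$. If the local time is conditioned to exceed a fixed constant in $(0,1]$, the exact order is $1/\sqrt n$. Both statements hold for known and for unknown volatilities, and the upper bounds carry over to the coverage error of a confidence interval. The proof conditions on an interlaced sample, which makes the observations independent. The lower bound comes from a kink of the limiting density, which is smoothed out by the random slope of the log-likelihood function.
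\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in[0,1]}$ be an oscillating Brownian motion (OBM) in the sense of \cite{KW}, that is, the unique strong solution \cite{LeGall} of
\[
dX_t=\big(\alpha\1_{\{X_t<\rho_0\}}+\beta\1_{\{X_t\ge\rho_0\}}\big)\,dW_t,\qquad X_0=x_0,
\]
where $\alpha\ne\beta$ are positive. The level $\rho_0$ is to be estimated from $X_{k/n}$, $k=0,\dots,n$. Write $p_t^{\rho,a,b}$ for the transition density with level $\rho$ and volatilities $a,b$. The log-likelihood function
\[
(\rho,a,b)\mapsto\sum_{k=1}^n\log p_{1/n}^{\rho,a,b}(X_{(k-1)/n},X_{k/n})
\]
is c\`adl\`ag in $\rho$. We call a point a maximizer of such a function if the value or the left limit there equals the supremum. Let $(\hat\rho_n,\hat\alpha_n,\hat\beta_n)$ be any measurable maximizer over $\R\times\Theta$, defined arbitrarily if there is none. We treat two cases together:
\[
\Theta=\{(\alpha,\beta)\}\quad\text{(MLE)},\qquad \Theta=[1/n,n]^2\quad\text{(profile MLE)}.
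\]

For a counting measure $\Pi$ put $\Pi(z)=\Pi((0,z])$ if $z\ge0$ and $\Pi(z)=-\Pi((z,0])$ if $z<0$. Let $\kappa$ equal $\kappa_-=\alpha^{-2}$ on $(-\infty,0]$ and $\kappa_+=\beta^{-2}$ on $(0,\infty)$. For a Poisson process $\Pi$ with intensity $\kappa$, independent of $X$, let $\xi$ be the maximizer of
\[
\ell(z)=c_*\Pi(z)-\mu z,\qquad c_*=\log(\kappa_-/\kappa_+),\quad \mu=\kappa_--\kappa_+,
\]
and let $\nu$ be its law. With $L=L_1^{\rho_0}(X)$ the semimartingale local time, Brutsche and Rohde \cite[Theorem 1.1]{BR} proved for the MLE that
\begin{equation}\label{eq:BR}
n(\hat\rho_n-\rho_0)\1_{\{L>0\}}\longrightarrow (\xi/L)\1_{\{L>0\}}\qquad\text{stably.}
\end{equation}

Brutsche, Hahn and Rohde \cite{BHR} have since obtained the corresponding weak limit for the profile MLE and step sizes $n^{-\gamma}$, $0\le\gamma<1$, and have shown that the estimation rate is minimax optimal. They maximize over all positive volatilities. By their consistency result, the restriction to $[1/n,n]^2$ is asymptotically inactive on $\{L>0\}$. Neither paper bounds the error of the distributional approximation, on which the confidence intervals of both rely. For independent observations from a discontinuous density, limits like $\xi$ are classical \cite{IH}, and convergence rates were studied in \cite{Mos,BM}. The law of $\xi$ is investigated in \cite{Pflug,MS}. For high-frequency statistics, quantitative stable limit theorems with mixed Gaussian limits are given in \cite{AJP}. We know of no earlier rate in \eqref{eq:BR}.

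Two features of the model stand in the way of a good bound:
\begin{itemize}
\item The slope of the log-likelihood function between its jumps approximates a multiple of $L$. Such approximations have errors of order $n^{-1/4}$ \cite{Jacod,Mazz}.
\item The number of informative observations is of order $\sqrt nL$, and $1/L$ is not integrable on $\{L>0\}$.
\end{itemize}
We show that the first effect enters only through its square, and that the second costs exactly one logarithm. Write $\|Q\|=\sup_B|Q(B)|$ for a signed measure $Q$, and put
\[
Z_n=nL(\hat\rho_n-\rho_0),\qquad r_n(l)=\frac{\log(2+\min\{\sqrt n,1/l\})}{\sqrt n},\quad 0\le l\le1 .
\]
Thus $r_n(0)\asymp\log n/\sqrt n$, whereas $r_n(l)\asymp1/\sqrt n$ for fixed $l>0$.

\begin{thm}\label{thm:main}
Let $\hat\rho_n$ be the MLE or the profile MLE.
\begin{itemize}
\item[(i)] There is $C=C(\alpha,\beta)$ such that for all $n\ge1$, $x_0,\rho_0\in\R$ and $l\in[0,1]$,
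\[
\E\big[\|\cL(Z_n\mid L)-\nu\|\,\1_{\{L>l\}}\big]\le C\,r_n(l).
\]
\item[(ii)] For every $x_*>0$ there are $c>0$, $n_0$ and an interval $B$, depending only on $\alpha,\beta,x_*$, such that for $n\ge n_0$, $|x_0-\rho_0|\le x_*$ and $l\in[0,1]$,
\[
\Pr(Z_n\in B\mid L>l)-\nu(B)\ge c\,r_n(l).
\]
\item[(iii)] Let $\cG_n$ be generated by $L$ and the interlaced sample $X_{(k-1/2)/n}$, $k=1,\dots,n$. For all $n,x_0,\rho_0$,
\[
\E\big[\|\cL(Z_n\mid\cG_n)-\nu\|\,\1_{\{L>0\}}\big]\le C\,n^{-1/4}.
\]
\end{itemize}
\end{thm}

For fixed $x_0$ and $\rho_0$, parts (i) and (ii) give
\[
\Big\|\cL\big(L,\,n(\hat\rho_n-\rho_0)\1_{\{L>0\}}\big)-\cL\big(L,\,(\xi/L)\1_{\{L>0\}}\big)\Big\|\asymp\frac{\log n}{\sqrt n},
\]
and $\cL(Z_n\mid L>l)$ is at distance $\asymp r_n(l)$ from $\nu$ in both the total variation and the Kolmogorov metric. Part (iii) contains \eqref{eq:BR}, even with bounded measurable test functions, because $\E[V\mid\cG_n]\to V$ in $L^1$ for every bounded $\sigma(X)$-measurable $V$. The lower bound concerns the joint law with $L$. We do not decide whether the logarithm is also needed for the marginal law of $n(\hat\rho_n-\rho_0)$.

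Since the bounds are uniform in $x_0$, Brownian scaling transfers them to an arbitrary step size $\Delta$, including those of \cite{BHR}. One replaces $L$, $x_0-\rho_0$ and $Z_n$ by $L_{n\Delta}^{\rho_0}(X)/\sqrt{n\Delta}$, $(x_0-\rho_0)/\sqrt{n\Delta}$ and $L_{n\Delta}^{\rho_0}(X)(\hat\rho_n-\rho_0)/\Delta$.

\paragraph*{Statistical consequence}
We use the confidence interval of \cite{BR}, with estimated volatilities and a smooth local time estimator. Let $\chi(y)=\min\{1,(2-|y|)^+\}$ and
\[
\hat L_n=\frac{2}{3(\hat\alpha_n^{-2}+\hat\beta_n^{-2})\sqrt n}\sum_{k=1}^n\chi\big(\sqrt n(X_{k/n}-\hat\rho_n)\big).
\]
Let $\hat q_y$ be the $y$-quantile of $\nu$ computed with $(\hat\alpha_n,\hat\beta_n)$. For $p\in(0,1)$ put
\[
\mathcal C_n=\Big[\hat\rho_n-\frac{\hat q_{1-p/2}}{n\hat L_n},\ \hat\rho_n-\frac{\hat q_{p/2}}{n\hat L_n}\Big],
\]
and $\mathcal C_n=\R$ if $\hat L_n=0$ or $\hat\alpha_n=\hat\beta_n$.

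\begin{cor}\label{cor:CI}
There is $C=C(\alpha,\beta,p)$ such that for all $n,x_0,\rho_0$ and $l\in[0,1]$,
\[
\big|\Pr(\rho_0\in\mathcal C_n,\ L>l)-(1-p)\Pr(L>l)\big|\le C\,r_n(l).
\]
\end{cor}

\paragraph*{Overview of the proof}
Replacing $X$ by $-X$ if necessary, we assume $\alpha<\beta$. We may also assume that $n$ is large. Constants $c,C>0$ change from line to line and, unless stated otherwise, depend only on $\alpha,\beta$. We write $r_n=r_n(l)$ and $\E[V;A]=\E[V\1_A]$.

For $\theta=(\lambda_-,\lambda_+,s)$ with $0<\lambda_+<s<\lambda_-$, let $\nu_\theta$ be the law of the maximizer of $\Pi(z)-sz$, where $\Pi$ is Poisson with intensities $\lambda_-$ and $\lambda_+$ on the negative and positive half-line. Then $\nu=\nu_{\theta_0}$ for $\theta_0=(\kappa_-,\kappa_+,s_0)$, where $s_0=\mu/c_*\in(\kappa_+,\kappa_-)$. Put
\[
\eta=\tfrac15\min\{\kappa_+,\,s_0-\kappa_+,\,\kappa_--s_0\},\qquad \cU=\{\theta:|\theta-\theta_0|_\infty\le\eta\}.
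\]
Let $M=\sqrt nL$ and $m_0=\max\{l\sqrt n,C_1\log n\}$, where $C_1$ is a large constant. In Section \ref{sec:lik} we construct a $\sigma$-field $\cH\supset\cG_n$, an event $\Gamma\in\cH$ with $\Gamma\subset\{M>m_0\}$, and a random parameter
$\hat\theta=(\hat\lambda\kappa_-,\hat\lambda\kappa_+,\hat s)$ that lies in $\cU$ on $\Gamma$. They have the following two properties.

\begin{prop}\label{prop:param}
With $\zeta=\hat\theta-\theta_0$,
\[
\Pr(M>m_0,\Gamma^c)+\E\big|\E[\zeta\1_\Gamma\mid M]\big|+\E[|\zeta|^2;\Gamma]\le Cr_n,\qquad \E[|\zeta|;\Gamma]\le Cn^{-1/4}.
\]
Moreover, $\Pr(|\hat s-s_0|\ge cM^{-1/2}\mid\cH)\ge1/2$ on $\Gamma$.
\end{prop}

\begin{prop}\label{prop:approx}
There are $\cH$-measurable $e_1,e_2\ge0$ with $\E[e_1;\Gamma]\le Cr_n$ and $\E[e_2;\Gamma]\le C/n$ such that on $\Gamma$, for all Borel sets $B$,
\[
\big|\Pr(Z_n\in B\mid\cH)-\E[\nu_{\hat\theta}(B)\mid\cH]\big|\le e_1\int_Be^{-c|z|}\,dz+e_2 .
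\]
\end{prop}

The theorem follows by expanding $\nu_{\hat\theta}$ around $\theta_0$. The linear term nearly averages out. The quadratic term has a definite sign near a kink of the limiting density, and on a short interval around this kink it dominates all other errors.

Proposition \ref{prop:param} rests on the classical martingale approximation of additive functionals through the Poisson equation. Here it must be carried out conditionally on the local time. For Proposition \ref{prop:approx} we use that the observations are independent given $\cH$. Two replacement arguments of Lindeberg type then detach the slope from the jump locations and turn the latter into a Poisson process. Distant points influence the maximizer only with exponentially small probability, as in the stabilization method of stochastic geometry. This prevents the loss of further logarithms.

Section \ref{sec:thm} studies the family $(\nu_\theta)$ and deduces Theorem \ref{thm:main} from the two propositions. Section \ref{sec:lik} describes the log-likelihood function and defines $\cH$, $\Gamma$ and $\hat\theta$. The propositions are proved in Sections \ref{sec:param} and \ref{sec:approx}, and Corollary \ref{cor:CI} in Appendix \ref{app}.

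\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

\paragraph*{Preliminaries on point processes}
Write $D_yF(\Pi)=F(\Pi+\delta_y)-F(\Pi)$. We use two standard formulas \cite[Chapters 4 and 19]{LP}. If $\Pi$ is Poisson with intensity $\lambda$ and $F\ge0$, the Mecke equation states that $\E\sum_{z\in\Pi}F(z,\Pi)=\int\lambda(z)\E F(z,\Pi+\delta_z)dz$. If $\Pi_t$ is Poisson with intensity $\lambda+th$, where $h$ is integrable, and $F$ is bounded, then
\begin{equation}\label{eq:perturb}
\frac{d}{dt}\E F(\Pi_t)=\int h(y)\,\E D_yF(\Pi_t)\,dy .
\end{equation}

Let $J=[-K,K]$ with $K\ge1$, or $J=\R$ and $K=\infty$. Call a Lipschitz function $\Psi$ on $J$ \emph{admissible} if $\Psi(0)=0$ and $|\Psi'-s_0|\le2\eta$. Call a point process on $J$ \emph{regular} if its mean measure has a density within $2\eta$ of $\kappa$, and it is a sum of independent processes, each of which is Poisson or has at most one atom. Define
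\[
R_j(\Pi)=\sup\{|z|:z\in J,\ \Pi(z)-s_0z\ge-2\eta|z|-j\},
\]
and let $\Phi_z(\Pi,s)$ be the indicator that $z$ maximizes $y\mapsto(\Pi+\delta_z)(y)-sy$ on $J$.

\begin{lemma}\label{lem:loc}
\emph{(a)} If $\Pi$ and $\Pi'$ differ by one atom, then $R_j(\Pi)\le R_{j+1}(\Pi')$. For admissible $\Psi$, all maximizers of $\Pi-\Psi$ have modulus at most $R_0(\Pi)$, and they are atoms of $\Pi$ if $R_0(\Pi)<K$. They do not change when an atom $y$ with $|y|>R_1(\Pi)$ is added or removed.

\emph{(b)} If $\Pi$ is regular, then $\Pr(R_4(\Pi)\ge t)\le Ce^{-ct}$, and for $|s-s_0|\le\eta$ and $j=0,1,2$,
\begin{equation}\label{eq:stab}
\E|D_{y_1}\cdots D_{y_j}\Phi_z(\Pi,s)|\le Ce^{-c(|z|+|y_1|+\dots+|y_j|)}.
\end{equation}
\end{lemma}

\begin{proof}
An atom $y$ changes $\Pi(z)$ by at most one, and only where $|z|\ge|y|$. The function $\Pi-\Psi$ vanishes at $0$ and is smaller than $-j$ for $|z|>R_j$. It is right-continuous, jumps upwards at the atoms and decreases strictly between them. This gives (a).

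For $z>0$ the inequality defining $R_4$ forces $\Pi((0,z])\ge(\kappa_++3\eta)z-4$. For $z<0$ it forces $\Pi((z,0])\le(\kappa_--3\eta)|z|+4$. These counts deviate from their means by at least $\eta|z|-4$. Rounding $|z|$ to a neighboring integer (or to $K$) and summing Chernoff bounds gives the tail estimate. By (a), the variable in \eqref{eq:stab} vanishes unless $R_3(\Pi)\ge\max\{|z|,|y_1|,\dots,|y_j|\}$.
\end{proof}

\begin{lemma}\label{lem:limit}
For $\theta\in\cU$, the law $\nu_\theta$ has a density $f_\theta(z)\le Ce^{-c|z|}$ that is bounded away from zero on compact sets. There is an $\R^3$-valued function $\dot f$ with $|\dot f(z)|\le Ce^{-c|z|}$ such that
\[
\mathrm{Rem}_\theta(B):=\nu_\theta(B)-\nu(B)-(\theta-\theta_0)\cdot\int_B\dot f(z)\,dz
\]
satisfies $\|\mathrm{Rem}_\theta\|\le C|\theta-\theta_0|^2$. For $B_\tau=[1/s_0-\tau,1/s_0+\tau]$ with $0<\tau\le1/(5s_0)$,
\begin{equation}\label{eq:kink}
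\mathrm{Rem}_\theta(B_\tau)\ge c\min\{|s-s_0|,\tau\}^2-C\tau|\theta-\theta_0|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Two atoms can tie only if their distance lies in $\Z/s$, so the maximizer is almost surely unique. By the Mecke equation, $f_\theta(z)=\lambda_\pm\E\Phi_z(\Pi,s)$ for $\pm z>0$. Up to null sets, $\Phi_z=1$ means that for every $j\ge1$ the $j$th atom to the right of $z$ is farther away than $j/s$, and the $j$th atom to the left is closer than $j/s$. Hence $f_\theta(z)=\lambda_\pm G(\lambda_-/s,\lambda_+/s,sz)$, where
\[
G(a_-,a_+,v)=\Pr\Big(\sum_{i=1}^jN_i\le j-1\ \text{ and }\ \sum_{i=1}^jN_{-i}\ge j\ \text{ for all }j\ge1\Big).
\]
Here $N_i$ and $N_{-i}$ count the atoms in the cells $(v+i-1,v+i)$ and $(v-i,v-i+1)$ of a Poisson process with intensities $a_-,a_+$ on the two half-lines. Since $a_+<1<a_-$, the law of large numbers gives $G>0$.

By \eqref{eq:perturb}, differentiating with respect to the mean of a cell amounts to applying $D_y$ for a point $y$ in that cell. The resulting bounds \eqref{eq:stab} are summable over cells. We may therefore vary finitely many means and pass to the limit, which justifies termwise differentiation up to second order. The means are linear in $(a_-,a_+)$. Between consecutive integers $v$, only the mean of the cell containing $0$ depends on $v$, and it does so affinely. Thus $G$ is continuous, and on each strip $i\le v\le i+1$ it is $C^2$ with all derivatives of order at most two bounded by $Ce^{-c|v|}$.

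Let $\dot f(z)=\nabla_\theta f_\theta(z)|_{\theta=\theta_0}$ for $s_0z\notin\Z$. If no integer lies between $s_0z$ and $sz$, Taylor's formula bounds the density of $\mathrm{Rem}_\theta$ at $z$ by $C|\theta-\theta_0|^2e^{-c|z|}$. For the remaining $z$ we have the bound $C|\theta-\theta_0|e^{-c|z|}$. Within $[j,j+1]$ these $z$ form a set of measure at most $C(1+|j|)|s-s_0|$. This proves the norm bound.

For $0<v<1$ the cell containing $0$ is that of $N_{-1}$, and for $1<v<2$ it is that of $N_{-2}$. In both cases its mean has derivative $-(a_--a_+)$. Comparing the effect of an extra atom in these two cells, we find that $\partial_vG$ jumps at $v=1$ by
\[
(a_--a_+)\,\Pr\Big(N_{-1}=0,\ \ \sum_{i=1}^jN_i\le j-1\ \text{ and }\ \sum_{i=2}^{j+1}N_{-i}\ge j\ \text{ for all }j\ge1\Big).
\]
This is at least $c$, because $a_+\le1-c$ and $a_-\ge1+c$ on $\cU$.

Let $\theta_t=\theta_0+t(\theta-\theta_0)$, with last coordinate $s_t$. For $z\in B_\tau$ we have $s_tz\in(0,2)$. So $t\mapsto f_{\theta_t}(z)$ has second derivative $O(|\theta-\theta_0|^2)$, except at a time $t(z)$ with $s_{t(z)}z=1$. There its first derivative jumps upwards by at least $c|s-s_0|$. Consequently the density of $\mathrm{Rem}_\theta$ at $z$ is at least
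\[
c|s-s_0|\1_{\{0<t(z)\le1/2\}}-C|\theta-\theta_0|^2 .
\]
The set $\{z:0<t(z)\le1/2\}$ is an interval with endpoint $1/s_0$ and length at least $c|s-s_0|$. Integration over $B_\tau$ gives \eqref{eq:kink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lawM} below, $M$ has a density on $(0,\infty)$ bounded by $C/\sqrt n$. The event $\{l\sqrt n<M\le m_0\}$ therefore has probability at most $C\log n/\sqrt n$. It is empty unless $l<C_1\log n/\sqrt n$, in which case $r_n\ge c\log n/\sqrt n$. Together with Proposition \ref{prop:param}, this gives
\begin{equation}\label{eq:Gc}
\Pr(L>l,\Gamma^c)\le Cr_n .
\end{equation}

(i) By Proposition \ref{prop:approx} and Lemma \ref{lem:limit},
\[
\|\cL(Z_n\mid M)-\nu\|\le\Pr(\Gamma^c\mid M)+C\,\E\big[(e_1+e_2+|\zeta|^2)\1_\Gamma\mid M\big]+C\big|\E[\zeta\1_\Gamma\mid M]\big| .
\]
Integrate over $\{L>l\}$ and use \eqref{eq:Gc} and the two propositions.

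(iii) Take $l=0$. In the same way, $\|\cL(Z_n\mid\cH)-\nu\|\le C(e_1+e_2+\E[|\zeta|\mid\cH])$ on $\Gamma$. This gives the claim with $\cH$ in place of $\cG_n$, and Jensen's inequality gives it for $\cG_n\subset\cH$.

(ii) Now constants may depend on $x_*$, but not on $\tau$. The density of $M$ is at least $c/\sqrt n$ on $(0,2\sqrt n]$. Hence for large $n$,
\[
\E[1/M;\Gamma]\ge c\,\frac{\log(2\sqrt n/m_0)}{\sqrt n}-\frac{Cr_n}{m_0}\ge cr_n .
\]
We drop the event $\{Z_n\in B_\tau\}\cap\Gamma^c$ and use $\nu(B_\tau)+\int_{B_\tau}|\dot f|\le C\tau$. Then \eqref{eq:Gc}, \eqref{eq:kink} and the two propositions yield, for $n\ge n_0(\tau)$,
\begin{align*}
\Pr(Z_n\in B_\tau,L>l)-\nu(B_\tau)\Pr(L>l)
&\ge\E[\nu_{\hat\theta}(B_\tau)-\nu(B_\tau);\Gamma]-C\tau r_n-C/n\\
&\ge c\,\E\big[\min\{|\hat s-s_0|,\tau\}^2;\Gamma\big]-C\tau r_n-C/n\\
&\ge c\,\E[1/M;\Gamma]-C\tau r_n-C/n .
\end{align*}
For a sufficiently small fixed $\tau$ and large $n$, this is at least $cr_n$.
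\end{proof}

\section{The log-likelihood function and its conditional structure}\label{sec:lik}

The process $Y_t=\sqrt n(X_{t/n}-\rho_0)$ is an OBM with level $0$, which we extend to all $t\ge0$. Let $(\cF_t)$ be its filtration, $(P_t)$ its semigroup and $\Pr_x$ its law when started at $x$. Let $M_t$ be its local time at $0$, so that $M=M_n$. Put
\[
\sigma=\kappa^{-1/2},\qquad |y|_\sigma=\frac{|y|}{\sigma(y)},\qquad \gamma=\frac12\Big(\frac1\alpha+\frac1\beta\Big),\qquad h_t(a)=\frac{a\,e^{-a^2/(2t)}}{\sqrt{2\pi t^3}} .
\]
The process $Y/\sigma(Y)$ is a skew Brownian motion with symmetric local time $\gamma M_t$, whose excursions are positive with probability $\alpha/(\alpha+\beta)$; see \cite[Section 2]{LePi}. The classical joint law of reflected Brownian motion and its local time therefore gives, for $v\ge0$,
\begin{gather}
\Pr_x(Y_t\in dy,M_t\in dv)=\kappa(y)\big[q^\dagger_t(x,y)\delta_0(dv)+h_t(|x|_\sigma+|y|_\sigma+\gamma v)\,dv\big]dy,\label{eq:joint}\\
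\gamma M_t\overset{d}{=}\big(\sqrt t\,|\mathcal N(0,1)|-|x|_\sigma\big)^+,\label{eq:lawM}
\end{gather}
where $q_t^\dagger(x,y)=\1_{\{xy>0\}}\sigma(y)\int_{||x|_\sigma-|y|_\sigma|}^{|x|_\sigma+|y|_\sigma}h_t(a)\,da$. The transition density of $Y$ is $\kappa(y)q_t(x,y)$ with
\[
q_t(x,y)=q_t^\dagger(x,y)+\frac{1}{\gamma\sqrt{2\pi t}}\,e^{-(|x|_\sigma+|y|_\sigma)^2/(2t)} .
\]
The function $q_t$ is continuous and symmetric. In particular the measure $\kappa(x)dx$ is invariant. Moreover,
\begin{equation}\label{eq:gauss}
|\partial_t^iq_t(x,y)|\le Ct^{-i-1/2}e^{-c(x-y)^2/t},\qquad 0\le i\le3 .
\end{equation}

\paragraph*{Jumps and slope}
Superscripts $a,b$ indicate that $(\alpha,\beta)$ is replaced by $(a,b)$. For $\vartheta=(u,a,b)$, corresponding to $\rho=\rho_0+u/\sqrt n$, put
\[
p^\vartheta(x,y)=\kappa^{a,b}(y-u)\,q_1^{a,b}(x-u,y-u),\qquad \ell_n(\vartheta)=\sum_{k=1}^n\log\frac{p^\vartheta}{p}(Y_{k-1},Y_k),
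\]
where $p=p^{(0,\alpha,\beta)}$. With $\Pi_Y=\sum_{k=1}^n\delta_{Y_k}$ and $\varsigma=(\partial_x+\partial_y)\log q_1$,
\begin{equation}\label{eq:lik}
\ell_n(u,a,b)-\ell_n(0,a,b)=\log\frac{b^2}{a^2}\;\Pi_Y(u)-\int_0^u\sum_{k=1}^n\varsigma^{a,b}(Y_{k-1}-t,Y_k-t)\,dt .
\end{equation}
With $\iota=(\beta-\alpha)/(\alpha+\beta)$, differentiation gives
\[
\varsigma(x,y)=\begin{cases}
2\iota|x+y|\,\alpha^{-2}\big(e^{2xy/\alpha^2}+\iota\big)^{-1},& x,y\le0,\\
2\iota|x+y|\,\beta^{-2}\big(e^{2xy/\beta^2}-\iota\big)^{-1},& x,y\ge0,\\
(\alpha^{-1}-\beta^{-1})(|x|_\sigma+|y|_\sigma),& xy\le0 .
\end{cases}
\]
These expressions agree on the axes. Let $d(x,y)$ be the distance from $0$ to the segment between $x$ and $y$, and put $\omega(x,y)=(1+|x-y|)^2e^{-d(x,y)}$. Bounded shifts of the arguments change $\omega$ by a bounded factor. For $(a,b)$ near $(\alpha,\beta)$, the function $\varsigma^{a,b}(x,y)$ is locally Lipschitz in all four variables, and
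\begin{equation}\label{eq:score}
|\varsigma^{a,b}(x,y)|+|\nabla_{x,y,a,b}\,\varsigma^{a,b}(x,y)|\le C\omega(x,y).
\end{equation}
Since $\int\kappa(y)q_1(x,y)dy=1$ for all $x$, we also have
\begin{equation}\label{eq:meanscore}
\E_x\varsigma(x,Y_1)=\int\kappa(y)\,\partial_yq_1(x,y)\,dy=\mu\,q_1(x,0).
\end{equation}

\paragraph*{Conditioning}
For a constant $\delta\in(0,1/2]$ fixed below, put $y^\circ=y\1_{\{|y|>\delta\}}$ and $I=\{1\le k\le n-1:|Y_k|\le\delta\}$. Define
\[
\cH_0=\sigma\big(Y_n,M_n,(Y_{k-1/2},M_{k-1/2})_{1\le k\le n}\big),\qquad \cH=\cH_0\vee\sigma(Y_1^\circ,\dots,Y_{n-1}^\circ).
\]
Given $\cH$, only the observations $Y_k$ with $k\in I$ remain random.

\begin{lemma}\label{lem:cond}
Given $\cH$, the variables $Y_k$, $k\in I$, are independent with densities $\kappa g_k$ on $[-\delta,\delta]$. The function $g_k$ depends only on $x=Y_{k-1/2}$, $x'=Y_{k+1/2}$ and $v=M_{k+1/2}-M_{k-1/2}$. Its supremum and its Lipschitz constant are at most $C_\delta e^{C(|x|+|x'|+v)}$.
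\end{lemma}

\begin{proof}
By the Markov property of $(Y,M)$, the variables $Y_1,\dots,Y_{n-1}$ are independent given $\cH_0$. Write $h=h_{1/2}$ and $q^\dagger=q^\dagger_{1/2}$. By \eqref{eq:joint}, the conditional density of $Y_k$ is proportional to $\kappa\pi$. Here $\pi(y)=q^\dagger(x,y)q^\dagger(y,x')$ if $v=0$, and otherwise
\begin{align*}
\pi(y)={}&\int_0^vh(|x|_\sigma+|y|_\sigma+\gamma t)\,h(|y|_\sigma+|x'|_\sigma+\gamma(v-t))\,dt\\
&+q^\dagger(x,y)\,h(|y|_\sigma+|x'|_\sigma+\gamma v)+h(|x|_\sigma+|y|_\sigma+\gamma v)\,q^\dagger(y,x').
\end{align*}
Conditioning also on the $Y_k^\circ$ preserves independence and gives $g_k=\pi/\int_{-\delta}^\delta\kappa\pi$.

The function $\pi$ is continuous at $0$. On each side of $0$ it is a nonnegative mixture of products of two factors of the form
\[
(t+b)e^{-(t+b)^2}\quad\text{or}\quad e^{-t^2}\sinh(2bt),\qquad t=|y|_\sigma,\quad 0\le b\le|x|_\sigma+|x'|_\sigma+\gamma v .
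\]
Each such factor $f$ satisfies $f(y)+|f'(y)|\le C_\delta e^{Cb}f(y')$ whenever $y,y'$ are on the same side, $|y|\le\delta$ and $\delta/2\le|y'|\le\delta$. An inequality of this form passes to products and mixtures. Integrating it over $y'$ finishes the proof.
\end{proof}

Let $S=\sum_{k=1}^n\varsigma(Y_{k-1},Y_k)$. For $k\in I$, with the notation of the lemma, put
\[
w_k=C_\delta\exp\big\{C(|x|+|x'|+v+|Y^\circ_{k-1}|+|Y^\circ_{k+1}|)\big\}\ge1 .
\]
By Lemma \ref{lem:cond} and \eqref{eq:score}, we can choose the constants so that $w_k$ bounds $g_k$, the Lipschitz constant of $g_k$, and the Lipschitz constant of $S/c_*$ as a function of $Y_k\in[-\delta,\delta]$.

\paragraph*{Additive functionals}
Call a functional $\phi$ of $(Y_t)_{t\le2}$ \emph{local} if $\sup_xe^{|x|}\E_x\phi^4<\infty$. Let $\phi_k$ be its value on $(Y_{k-1+t})_{t\le2}$. We call $\sum_{k=1}^{n-1}\phi_k$ and $\sum_{k=1}^n\phi_k$ \emph{local sums}, with \emph{rate} $\bar\phi=\int\kappa(x)\E_x\phi\,dx$. The increments of $Y$ and $M$ have Gaussian tails, so all sums below are local. By \eqref{eq:meanscore}, $S$ has rate $\mu$.

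Let $I_0=\{k\in I:Y_{k-1},Y_{k+1}\in[-2,-1]\}$, and consider the six $\cH$-measurable local sums
\begin{gather*}
S^\circ=\sum_{k=1}^n\varsigma(Y^\circ_{k-1},Y^\circ_k),\qquad T=\sum_{k=1}^n\omega(Y^\circ_{k-1},Y^\circ_k),\qquad \Lambda=\sum_{k\in I}g_k(0),\\
\#I,\qquad\sum_{k\in I}w_k^2,\qquad \Sigma=\sum_{k\in I_0}\mathrm{Var}\big(\varsigma(Y_{k-1},Y_k)+\varsigma(Y_k,Y_{k+1})\mid\cH\big).
\end{gather*}
All six rates are positive. For $\Sigma$ this holds because the function of $Y_k$ in question is strictly increasing on $(0,\delta)$, and $g_k>0$ if $v>0$. The rate of $\Lambda$ is $1$. Indeed, $\E[\1_{\{k\in I\}}g_k(0)\mid\cH_0]=\pi(0)/\int_\R\kappa\pi$, so this rate equals
\[
\iint\kappa(x)\kappa(x')\int_0^\infty\pi(0)\,dv\,dx\,dx'=\iint\kappa(x)\kappa(x')\,q_{1/2}(x,0)\,q_{1/2}(0,x')\,dx\,dx'=1 .
\]

Let $\Gamma$ be the event that $M>m_0$, that $|Y_n|>\delta$, and that each of the six sums lies between $(1-\delta)\bar\phi M$ and $(1+\delta)\bar\phi M$, where $\bar\phi$ is its rate. Put
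\[
\hat\lambda=\Lambda/M,\qquad \hat s=S/(c_*M).
\]
By \eqref{eq:score}, $|S-S^\circ|\le C\delta T$ and the rate of $S^\circ$ is $\mu+O(\delta)$. The rate of $T$ is bounded uniformly in $\delta$. Hence on $\Gamma$, \emph{for all values} of $(Y_k)_{k\in I}$ in $[-\delta,\delta]$, we have $|\hat\theta-\theta_0|\le C\delta$ with $C$ independent of $\delta$. We fix $\delta$ so small that this implies $\hat\theta/H\in\cU$ whenever $|H-1|\le\delta$.

\section{Proof of Proposition \ref{prop:param}}\label{sec:param}

The next lemma says that, given $M$ and on average over its values, a local sum has bias $O(1)$ and variance $O(M)$.

\begin{lemma}\label{lem:mom}
Let $A$ be a local sum with rate $\bar\phi$, and put $\zeta_A=A/M-\bar\phi$. With $C$ depending also on $\phi$,
\[
\E\big[\,|\E[\zeta_A\mid M]|+\zeta_A^2\,;M>m_0\big]\le Cr_n,\qquad \E[|\zeta_A|;M>m_0]\le Cn^{-1/4}.
\]
\end{lemma}

\begin{proof}
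Divide $(m_0,\infty)$ into the blocks $\mathcal B=(m,2m]$ with $m=2^jm_0<\sqrt n$, and a last block $\mathcal B=(m,\infty)$ with $\sqrt n\le m\le2\sqrt n$. There are at most $C\sqrt n\,r_n$ blocks, and $\Pr(M\in\mathcal B)\le Cm/\sqrt n$. It suffices to prove, for all measurable $\psi$ with $|\psi|\le\1_{\mathcal B}$, that
\begin{equation}\label{eq:block}
\big|\E[(A-\bar\phi M)\psi(M)]\big|\le\frac{Cm}{\sqrt n},\qquad \E\big[(A-\bar\phi M)^2;M\in\mathcal B\big]\le\frac{Cm^2}{\sqrt n}.
\end{equation}
Indeed, each block then contributes at most $C/\sqrt n$ to the first expectation in the lemma. By the Cauchy--Schwarz inequality it contributes at most $C\sqrt{m/n}$ to the second. We first treat the bounded blocks.

\emph{Step 1: martingale decomposition.}
Let $g(x)=\E_x[\phi-\bar\phi M_2/2]$. Then $|g(x)|\le Ce^{-c|x|}$. Also $\int\kappa g=0$, because $\E_xM_2=\int_0^2q_t(x,0)dt$. Put $F=F_1+F_2$, where
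\[
F_1(x)=-\int_{-\infty}^x(x-y)g(y)\kappa(y)\,dy,\qquad F_2=\sum_{j\ge0}\Big(P_{2j}g-\frac12\int_{2j}^{2j+2}P_tg\,dt\Big).
\]
The function $F_1$ converges exponentially fast to finite limits at $\pm\infty$, and $F_1-P_2F_1=\frac12\int_0^2P_tg\,dt$ by It\^o's formula. The Euler--Maclaurin formula for the terms $j\ge1$ and \eqref{eq:gauss} give
\[
|F_2(x)|\le Ce^{-c|x|}+C\int_2^\infty|\partial_t^3P_tg(x)|\,dt\le C(1+|x|)^{-5}.
\]
By telescoping, $F_2-P_2F_2=g-\frac12\int_0^2P_tg\,dt$. Thus $F-P_2F=g$.

We treat odd and even $k$ separately. Let $t_j=t_0+2j$ for $0\le j\le j_*$, with $t_0\in\{0,1\}$ and $t_{j_*}\in\{n-1,n\}$. Then
\[
d_j=\phi_{t_j-1}-\tfrac12\bar\phi\,(M_{t_j}-M_{t_{j-1}})+F(Y_{t_j})-F(Y_{t_{j-1}})
\]
are martingale differences, and
\begin{equation}\label{eq:dj}
\E[d_j^4\mid\cF_{t_{j-1}}]^{1/4}\le C(1+|Y_{t_{j-1}}|)^{-5}.
\end{equation}
Now $A-\bar\phi M$ is the sum of the two martingales $\sum_jd_j$ and a remainder bounded by $C(1+M_1+M_n-M_{n-1}+|\phi_n|)$.

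\emph{Step 2: dependence on the final local time.}
Let $u_t(y,v)=\E_y\psi(v+M_{n-t})$. It vanishes for $v>2m$. By \eqref{eq:lawM}, the law of $M_t$ under $\Pr_y$ is within total variation distance $C|y|/\sqrt t$ of its half-normal law under $\Pr_0$. Hence
\begin{equation}\label{eq:u}
|u_t(y,v)|\le C\frac{m+|y|}{\sqrt{n-t+1}},\qquad |u_t(y,v)-u_t(y',v')|\le C\frac{1+|y|+|y'|+|v-v'|}{\sqrt{n-t+1}} .
\end{equation}
The first bound at $t=1$ gives $\E[M_1^2;M\in\mathcal B]\le Cm/\sqrt n$. By \eqref{eq:gauss}, $\E[(M_n-M_{n-1})^2+\phi_n^2]\le C/\sqrt n$. So the remainder satisfies both bounds in \eqref{eq:block}.

Put $b_t=(1+|Y_t|)^{-4}\1_{\{M_t\le2m\}}(n-t+1)^{-1/2}$. In $\E[d_j\psi(M)\mid\cF_{t_{j-1}}]$ we may replace $\psi(M)$ by $u_{t_j}(Y_{t_j},M_{t_j})-u_{t_j}(Y_{t_{j-1}},M_{t_{j-1}})$. Then \eqref{eq:dj}, \eqref{eq:u} and H\"older's inequality give
\begin{equation}\label{eq:cov}
\big|\E[d_j\psi(M)\mid\cF_{t_{j-1}}]\big|\le Cb_{t_{j-1}},\qquad \E[d_j^2\1_{\mathcal B}(M)\mid\cF_{t_{j-1}}]\le Cm\,b_{t_{j-1}} .
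\end{equation}

\emph{Step 3: summation.}
By \eqref{eq:joint}, the density of $Y_t$ at $y$ on the event $\{M_t\le2m\}$ is at most $C\int h_t(a)da$. The integral runs over an interval of length at most $C(m+|y|)$ that does not depend on $t$. For $a>0$, $t\mapsto h_t(a)$ is a unimodal probability density bounded by $C/t$. Hence $\sum_{t\ge1}h_t(a)\le C$, and splitting the sum at $n/2$ gives $\sum_{t=1}^nh_t(a)(n-t+1)^{-1/2}\le C/\sqrt n$. We integrate over $y$ and apply the resulting bound with horizon $n-t$. By the Markov property,
\begin{equation}\label{eq:green}
\E\Big[\sum_{i=t}^nb_i\ \Big|\ \cF_t\Big]\le\frac{Cm}{\sqrt{n-t+1}}\1_{\{M_t\le2m\}},\qquad t=0,\dots,n .
\end{equation}
The case $t=0$ and \eqref{eq:cov} give the first bound in \eqref{eq:block}. For the second, expand the square and use \eqref{eq:cov}, \eqref{eq:green} and \eqref{eq:dj}:
\[
\E\Big[\Big(\sum_jd_j\Big)^2;M\in\mathcal B\Big]\le Cm\,\E\sum_tb_t+C\sum_i\E\Big[|d_i|\sum_{t\ge t_i}b_t\Big]\le Cm\,\E\sum_tb_t\le\frac{Cm^2}{\sqrt n}.
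\]

For the last block, omit all indicators $\1_{\{M_t\le2m\}}$. Since $m\ge\sqrt n$, \eqref{eq:u} remains true. So does \eqref{eq:green}, because by \eqref{eq:gauss} its left side is at most $C\sum_{i=t}^n((i-t+1)(n-i+1))^{-1/2}\le C$. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:param}]
Chebyshev's inequality, Lemma \ref{lem:mom} and $\Pr(|Y_n|\le\delta)\le C/\sqrt n$ give $\Pr(M>m_0,\Gamma^c)\le Cr_n$. The coordinates of $\zeta$ are constant multiples of $\zeta_\Lambda$ and $\zeta_S$. So the moment bounds follow from Lemma \ref{lem:mom} and the inequality $|\zeta|\1_{\Gamma^c}\le|\zeta|^2+\1_{\Gamma^c}$.

For the last claim, condition on $\cH$ and on $(Y_k)_{k\in I\setminus I_0}$. Then $S$ is a constant plus a sum of independent, uniformly bounded variables with total variance $\Sigma$. On $\Gamma$ we have $\Sigma\ge cM$. By the Berry--Esseen inequality, $S$ falls into any given interval of length $\sqrt\Sigma$ with conditional probability at most $(2\pi)^{-1/2}+C\Sigma^{-1/2}$. This is at most $1/2$ for large $n$.
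\end{proof}

\section{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

Let $\delta'\in(0,\delta]$ be a small constant. The requirements on it appear below and do not involve $C_1$, which is chosen last.

\subsection{Localization to a $\delta'/\sqrt n$-neighborhood of $\rho_0$}

Let $\cK$ be the set of $(u,a,b)\in\R\times[1/n,n]^2$ with $\max\{|u|,|a-\alpha|,|b-\beta|\}\ge\delta'$, and put $\Omega_0=\{\sup_{\cK}\ell_n<0\}$. We use the classical bracketing argument for Hellinger affinities, cf.\ \cite{WS}.

\begin{lemma}\label{lem:global}
If $C_1$ is large enough, then $\Pr(\Gamma\cap\Omega_0^c)\le C/n$.
\end{lemma}

\begin{proof}
We claim that for some $c_1>0$ not depending on $n$,
\[
\int\sqrt{p^\vartheta(x,y)p(x,y)}\,dy\le e^{-2c_1}\qquad\text{for }|x|\le1,\ \vartheta\in\cK .
\]
Otherwise there are $x_j\to x$ and $\vartheta_j=(u_j,a_j,b_j)$, bounded away from $(0,\alpha,\beta)$, with $p^{\vartheta_j}(x_j,\cdot)\to p(x,\cdot)$ in $L^1$. On the left of $u_j$, the function $p^{\vartheta_j}(x_j,\cdot)$ is a linear combination of two normal densities of variance $a_j^2$, with coefficients in $[-2,2]$. The same holds on the right with variance $b_j^2$. Pass to a subsequence along which $u_j$ and all means, variances and coefficients converge in $[-\infty,\infty]$. Normal densities with degenerating parameters tend to zero almost everywhere. So $p(x,\cdot)$ is a combination of normal densities on each side of $\lim u_j$. Since it jumps at $0$, we get $u_j\to0$. Its two tails then force $a_j\to\alpha$ and $b_j\to\beta$, a contradiction.

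Partition $\cK$ into at most $n^C$ cells $Q$ such that
\[
\int_{-n}^n\big(\sup_Qp^\vartheta-\inf_Qp^\vartheta\big)(x,y)\,dy\le n^{-2}\qquad\text{for }|x|\le n .
\]
This is possible for the following reasons. For $|u|\le n^3$, the quantities $\kappa_\pm^{a,b}$ and $q_1^{a,b}(x-u,y-u)$ and their Lipschitz constants in $\vartheta$ are bounded by a power of $n$. The factor $\kappa^{a,b}(y-u)$ switches within a cell only if $y$ lies in the $u$-range of that cell. On each of the two half-lines $|u|>n^3$, the dependence on $u$ is exponentially small.

Let $\bar p=\sup_Qp^\vartheta$. For $|x|\le n$ and $\vartheta\in Q$, the Cauchy--Schwarz inequality gives
\[
\int_{-n}^n\sqrt{\bar p\,p}\,(x,y)\,dy\le\int\sqrt{p^\vartheta p}\,(x,y)\,dy+\frac1n\le\exp\Big(\frac1n-c_1\1_{\{|x|\le1\}}\Big).
\]
By successive conditioning,
\[
\E\Big[\exp\Big(\tfrac12\sup_Q\ell_n+c_1\#I\Big);\ \max_{k\le n}|Y_k|\le n\Big]\le e .
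\]
On $\Gamma$ we have $\#I\ge cC_1\log n$. Also $\Pr(M>0,\max_{k\le n}|Y_k|>n)\le Ce^{-cn}$. Markov's inequality and a union bound over the cells finish the proof.
\end{proof}

By \eqref{eq:lik}, $\ell_n$ is upper semicontinuous near $(0,\alpha,\beta)$. Hence on $\Omega_0$ a maximizer exists, and
\[
\sqrt n|\hat\rho_n-\rho_0|\le\delta',\qquad |\hat\alpha_n-\alpha|<\delta',\qquad |\hat\beta_n-\beta|<\delta'.
\]

\subsection{The estimated volatilities}

\begin{lemma}\label{lem:vol}
There is an $\cH$-measurable $\varepsilon_0\in[0,C]$ with $\E[\varepsilon_0;\Gamma]\le Cr_n$ such that $|\hat\alpha_n-\alpha|+|\hat\beta_n-\beta|\le\varepsilon_0$ on $\Gamma\cap\Omega_0$.
\end{lemma}

\begin{proof}
Only the profile MLE needs a proof. We treat $\hat\beta_n$; the argument for $\hat\alpha_n$ is symmetric. For $|u|\le1$ and $(a,b)$ near $(\alpha,\beta)$,
\[
\partial_b\log p^{(u,a,b)}(x,y)=\1_{\{x^\circ>0\}}\frac{(y^\circ-x^\circ)^2-b^2}{b^3}+O(\omega(x^\circ,y^\circ)).
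\]
Indeed, if $d(x,y)\le2$, all terms are $O((1+|x-y|)^2)$. If $d(x,y)>2$, the density is Gaussian up to a factor whose logarithmic derivative is $O(e^{-c\,d(x,y)^2})$. Put
\[
N=\sum_{k=1}^n\1_{\{Y^\circ_{k-1}>0\}},\qquad Q=\sum_{k=1}^n\1_{\{Y^\circ_{k-1}>0\}}\big((Y^\circ_k-Y^\circ_{k-1})^2-\beta^2\big).
\]
On $\Gamma\cap\Omega_0$ the equation $\partial_b\ell_n=0$ gives $N|\hat\beta_n^2-\beta^2|\le|Q|+CM$. Thus $|\hat\beta_n-\beta|\le C\varepsilon_+$, where $\varepsilon_+=\min\{1,(|Q|+M)/N\}$ is $\cH$-measurable.

\emph{Passage to continuous time.} Let
\[
A=\int_0^n\1_{\{Y_t>0\}}dt,\qquad U_t=\int_0^t\1_{\{Y_{\lfloor s\rfloor}>0,\,Y_s>0\}}(Y_s-Y_{\lfloor s\rfloor})\,dY_s .
\]
A step $[k-1,k]$ on which $Y$ avoids $[-\delta,\delta]$ contributes equally to $N$ and $A$. By It\^o's formula it also contributes equally to $Q$ and $2U_n$. So $|N-A|+|Q-2U_n|$ is bounded by a local sum. By Lemma \ref{lem:mom}, it is at most $CM$ on $\Gamma$, apart from an event of probability $Cr_n$.

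The Gaussian tails of the increments show that $\exp(c\langle U\rangle_k-C\sum_{j<k}\1_{\{Y_j>0\}})$ is a supermartingale for suitable $c,C$. Recall that $M>C_1\log n$ and $\#I\le CM$ on $\Gamma$. After discarding a further event of probability $1/n$, we therefore have $\langle U\rangle_n\le C(A+M)$.

Let $\tilde B$, $B^+$ and $B^-$ be the Dambis--Dubins--Schwarz Brownian motions of $U$, $-\int\1_{\{Y>0\}}dY$ and $\int\1_{\{Y\le0\}}dY$. On $\Gamma$, outside the discarded events,
\begin{equation}\label{eq:epsplus}
\varepsilon_+\le\frac CA\Big(\sup_{t\le CA}|\tilde B_t|+M\Big).
\end{equation}
This is trivial if $A$ is at most a large multiple of $M$. Otherwise it follows from $N\ge A/2$ and $\langle U\rangle_n\le CA$.

\emph{Integration of \eqref{eq:epsplus}.}
By Knight's theorem \cite[Chapter V]{RY}, orthogonal continuous local martingales have independent Dambis--Dubins--Schwarz Brownian motions. So $B^-$ is independent of $\tilde B$, and also of $B^+$. With $x=Y_0$, Tanaka's formula and Skorokhod's lemma give
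\[
M/2=\Big(\sup_{t\le\beta^2A}B_t^+-x^+\Big)^+=\Big(\sup_{t\le\alpha^2(n-A)}B^-_t-x^-\Big)^+ .
\]
For $a=2^j\le n$, $j\in\Z$, put
\[
B^*=\sup_{t\le2\beta^2a}B^+_t,\qquad \Xi=\sup_{t\le\alpha^2(n-2a)^+}B^-_t-x^-,\qquad\Xi'=\sup_{t\le\alpha^2n}B^-_t-x^- .
\]
On $\{a\le A<2a,\ M>m_0\}$ we have $\max\{\Xi,m_0/2\}\le M/2\le B^*$ and $\Xi'>0$. Apply the Cauchy--Schwarz inequality conditionally on $B^-$. The integral of the right side of \eqref{eq:epsplus} over this event is then at most
\[
Ca^{-1/2}e^{-cm_0^2/a}\,\E\big[e^{-c(\Xi^+)^2/a};\,\Xi'>0\big].
\]
The last expectation is at most $C\sqrt{a/n}$. This is trivial for $a>n/4$. For $a\le n/4$, the density of $\Xi$ is bounded by $C/\sqrt n$, and $\Pr(\Xi\le0<\Xi')\le Ca/n$ because $h_t\le C/t$. Summing over $a$ gives $Cn^{-1/2}\sum_ae^{-cm_0^2/a}\le Cr_n$.
\end{proof}

\subsection{Poisson approximation of the maximizer}

We now work conditionally on $\cH$, on the event $\Gamma$, and suppress the conditioning. Write $m=M$, $K=\delta'm$ and $J=[-K,K]$. The variables $V_k=mY_k$, $k\in I$, are independent with densities $\lambda_k(z)=\kappa(z)g_k(z/m)/m$. Put $\lambda_k^0(z)=\kappa(z)g_k(0)/m$. Then on $J$,
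\begin{equation}\label{eq:dens}
\lambda_k,\lambda_k^0\le\frac{Cw_k}m,\qquad|\lambda_k-\lambda^0_k|(z)\le\frac{Cw_k|z|}{m^2},\qquad\sum_k\lambda_k^0=\hat\lambda\kappa,\qquad\sum_kw_k\le\sum_kw_k^2\le Cm .
\end{equation}
The function $\hat s=\hat s(V)$ takes values in $[s_0-\eta,s_0+\eta]$ and is $w_k/m^2$-Lipschitz in $V_k$. In particular, changing $V_k$ changes it by at most $w_k/m$.

Let $\Pi$ be the restriction of $\sum_k\delta_{V_k}$ to $J$. Superscripts, as in $\Pi^{k,i}$, list omitted indices. If $\delta'$ is small, \eqref{eq:dens} shows that $\Pi$ is regular. It remains regular if any number of its summands $\delta_{V_i}$ are replaced by Poisson processes with intensities $\lambda_i^0$, and up to three summands are omitted or thinned.

By \eqref{eq:lik}, on $\Omega_0$ the variable $Z_n=m\sqrt n(\hat\rho_n-\rho_0)$ maximizes $\Pi-\Psi$ on $J$, where $\Psi(0)=0$ and
\[
\Psi'(z)=\frac1{m\log(\hat\beta_n^2/\hat\alpha_n^2)}\sum_{k=1}^n\varsigma^{\hat\alpha_n,\hat\beta_n}(Y_{k-1}-z/m,Y_k-z/m).
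\]
By \eqref{eq:score} and $T\le Cm$, we have $|\Psi'(z)-\hat s|\le C(|z|/m+|\hat\alpha_n-\alpha|+|\hat\beta_n-\beta|)$. Hence $\Psi$ is admissible if $\delta'$ is small, and
\begin{equation}\label{eq:linear}
|\Psi(z)-\hat sz|\le C(\varepsilon_0+1/m)(1+|z|)^2 .
\end{equation}

\paragraph*{Near ties}
Fix $k\in I$ and $z\in J$, and put $R=R_2(\Pi^k)$. For a random slope $s'$ and $\varepsilon\ge1/m$, let $\cT(s',\varepsilon)$ be the event that $R\ge|z|$ and that either $R=K$ or
\[
|V_j|\le R\quad\text{and}\quad\mathrm{dist}\big(s'(V_j-z),\Z\big)\le\varepsilon(1+R)^2\quad\text{for some }j\ne k .
\]

\begin{lemma}\label{lem:tie}
\emph{(a)} Let $\Pi'$ be $\Pi^k+\delta_z$ or $\Pi^{k,i}+\delta_z$. Let $\Psi_1,\Psi_2$ be admissible and within $\varepsilon(1+|y|)^2/2$ of $y\mapsto s'y$. If $z$ maximizes $\Pi'-\Psi_1$ and is not the unique maximizer of $\Pi'-\Psi_2$, then $\cT(s',\varepsilon)$ occurs.

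\emph{(b)} Let $s'$ be a function of $(V_j)_{j\ne k}$ and of variables independent of them. Suppose that it takes values in $[s_0-\eta,s_0+\eta]$ and is $w_j/m^2$-Lipschitz in each $V_j$. Then for $i\ne k$,
\[
\Pr(\cT(s',\varepsilon))\le C\varepsilon e^{-c|z|},\qquad \Pr(\cT(s',\varepsilon),|V_i|\le R)\le C\varepsilon\frac{w_i}me^{-c|z|}.
\]
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:loc}, $|z|\le R_0(\Pi')\le R$. If $R<K$, some atom $V_j$ with $j\ne k$ and $|V_j|\le R$ maximizes $\Pi'-\Psi_2$. Then the integer $\Pi'(V_j)-\Pi'(z)$ lies between $\Psi_2(V_j)-\Psi_2(z)$ and $\Psi_1(V_j)-\Psi_1(z)$.

(b) The event $\{R=K\}$ has probability at most $Ce^{-cK}\le Cm^{-2}e^{-c|z|/2}$, which is small enough for both bounds. For the rest we sum over $j$ and over the values $t\ge\lfloor|z|\rfloor$ of $\lfloor R\rfloor$.

Fix all variables except $V_j$. Since $w_j\le C\sqrt m$, the map $V_j\mapsto s'(V_j-z)$ has derivative in $[s_0/2,2s_0]$ on $J$. So the conditional probability that $|V_j|\le\min\{t+1,K\}$ and $\mathrm{dist}(s'(V_j-z),\Z)\le\varepsilon(t+2)^2$ is at most $C\varepsilon(t+2)^3w_j/m$.

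Next, $R\ge t$ implies $R_4(\Pi^{k,i,j})\ge t$. This event is independent of $(V_i,V_j)$ and has probability at most $Ce^{-ct}$. For the second bound, the term $j=i$ already carries the factor $w_i/m$. If $j\ne i$, the event $|V_i|\le t+1$ supplies the additional factor $C(t+1)w_i/m$. Summation with \eqref{eq:dens} gives both bounds.
\end{proof}

The monotonicity used in (b) also shows that, almost surely, at most one atom maximizes $\Pi(y)-\hat sy$.

\paragraph*{Step 1: linearization}
On $\Omega_0\cap\{R_0(\Pi)<K\}$, the variable $Z_n$ is one of the $V_k$. Suppose that $V_k=z$ and that $\1_{\{Z_n=V_k\}}$ differs from $\Phi_z(\Pi^k,\hat s)$. Then $\cT(\hat s,C(\varepsilon_0+1/m))$ occurs, by \eqref{eq:linear} and Lemma \ref{lem:tie}(a). Put
\[
\tilde f(z)=\1_J(z)\sum_k\lambda_k(z)\,\E[\Phi_z(\Pi^k,\hat s)\mid V_k=z].
\]
Lemma \ref{lem:tie}(b) and $\sum_k\lambda_k\le C$ give
\begin{equation}\label{eq:step1}
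\Big|\Pr(Z_n\in B)-\int_B\tilde f\Big|\le C\Big(\varepsilon_0+\frac1m\Big)\int_Be^{-c|z|}dz+\Pr(\Omega_0^c)+Ce^{-cK}.
\end{equation}

\paragraph*{Step 2: decoupling the slope}
Fix $k$ and $z$, and let $V^*$ be an independent copy of $V$. In the argument of $\hat s$, but not in $\Pi^k$, we replace the coordinates by those of $V^*$, one at a time. By Lemma \ref{lem:tie}, replacing $V_k=z$ by $V_k^*$ changes $\E\Phi_z$ by at most $C(w_k/m)e^{-c|z|}$.

Let $s'$ and $s''$ be the slopes before and after the replacement of a coordinate $i\ne k$. The pairs $(\Pi^{k,i},s')$ and $(\Pi^{k,i},s'')$ have the same law. So, up to sign, the change of $\E\Phi_z$ is the expectation of
\[
\big[\Phi_z(\Pi^k,s')-\Phi_z(\Pi^k,s'')\big]-\big[\Phi_z(\Pi^{k,i},s')-\Phi_z(\Pi^{k,i},s'')\big].
\]
This vanishes if $|V_i|>R$, by Lemma \ref{lem:loc}(a). It also vanishes outside $\cT(s',w_i/m)$, by Lemma \ref{lem:tie}(a). Hence the change is at most $C(w_i/m)^2e^{-c|z|}$. Summing over $i$, we get
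\begin{equation}\label{eq:step2}
\big|\E[\Phi_z(\Pi^k,\hat s)\mid V_k=z]-\E\Phi_z(\Pi^k,\hat s(V^*))\big|\le C\frac{w_k}me^{-c|z|}.
\end{equation}

\paragraph*{Step 3: Poissonization}
Condition on $s=\hat s(V^*)$. We replace the summands $\delta_{V_i}$, $i\ne k$, one at a time by independent Poisson processes on $J$ with intensities $\lambda_i^0$. Let $\Pi'$ be the sum of the other summands at the stage when $i$ is replaced. Before the replacement, the expectation of $\Phi_z$ is
\[
\E\Phi_z(\Pi',s)+\int_J\lambda_i(y)\,\E D_y\Phi_z(\Pi',s)\,dy .
\]
By \eqref{eq:perturb} and Taylor's formula, the expectation afterwards is the same expression with $\lambda_i^0$ in place of $\lambda_i$, plus
\[
\int_0^1(1-t)\iint_{J^2}\lambda_i^0(y)\lambda_i^0(y')\,\E D_yD_{y'}\Phi_z(\Pi'+\Pi_{i,t},s)\,dy\,dy'\,dt .
\]
Here $\Pi_{i,t}$ is an independent Poisson process with intensity $t\lambda_i^0$. By \eqref{eq:stab} and \eqref{eq:dens}, the change is at most $C(w_i/m)^2e^{-c|z|}$.

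Adding the missing Poisson process of intensity $\lambda_k^0$ costs at most $C(w_k/m)e^{-c|z|}$, again by \eqref{eq:perturb} and \eqref{eq:stab}. We now have a Poisson process on $J$ with intensity $\hat\lambda\kappa$. By Lemma \ref{lem:loc}, extending it to $\R$ changes $\E\Phi_z$ by at most $Ce^{-cK}\le Cm^{-1}e^{-c|z|/2}$.

\paragraph*{Finalizing the proof}
Multiply the bounds of Steps 2 and 3 by $\lambda_k(z)$ and sum over $k$. By \eqref{eq:dens}, $\sum_k\lambda_k(z)w_k/m\le C/m$ and $\sum_k\lambda_k(z)=\hat\lambda\kappa(z)+O(|z|/m)$. Since $\hat\lambda$ is $\cH$-measurable and $\hat s(V^*)$ has the law of $\hat s$, we obtain
\[
|\tilde f(z)-\E f_{\hat\theta}(z)|\le Cm^{-1}e^{-c|z|},\qquad z\in J .
\]
Also $\nu_{\hat\theta}(J^c)\le Ce^{-cK}$. Together with \eqref{eq:step1}, this is the inequality of Proposition \ref{prop:approx} with
\[
e_1=C(\varepsilon_0+1/M),\qquad e_2=\Pr(\Omega_0^c\mid\cH)+Ce^{-cM}.
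\]
Returning to the unconditional measure, Lemma \ref{lem:vol} and \eqref{eq:lawM} give $\E[e_1;\Gamma]\le Cr_n$. For large $C_1$, Lemma \ref{lem:global} gives $\E[e_2;\Gamma]\le C/n$. \qed

\appendix
\section{Proof of Corollary \ref{cor:CI}}\label{app}

Constants may now depend on $p$. Put
\[
H=\frac{\sum_{k=1}^n\chi(Y_k)}{M\int\kappa\chi},\qquad\Gamma'=\Gamma\cap\{|H-1|\le\delta\}.
\]
Since $\chi$ is constant on $[-\delta,\delta]$, the variable $H$ is $\cH$-measurable. Lemma \ref{lem:mom} applies to $H-1$, so $\Pr(L>l,\Gamma'^c)\le Cr_n$.

Let $\tilde Z_n=n\hat L_n(\hat\rho_n-\rho_0)$. The kernel $\chi$ is Lipschitz, and $\#\{1\le k\le n:|Y_k|\le3\}\le CT$. So on $\Gamma'\cap\Omega_0$ we have $\hat L_n>0$ and $|\sqrt n\hat L_n-HM|\le C(|Z_n|+\varepsilon_0M)$. This gives
\[
|\tilde Z_n-HZ_n|\le Ce_1(1+|Z_n|)^2 .
\]
Let $y\in\{p/2,1-p/2\}$, and let $q$ be the $y$-quantile of $\nu$. The parameter $\theta_0$ is a smooth function of $(\alpha,\beta)$. For small $\delta'$, Lemma \ref{lem:limit} therefore gives $|\hat q_y-q|\le C\varepsilon_0$ on the same event. There the events $\{\tilde Z_n\le\hat q_y\}$ and $\{HZ_n\le q\}$ can differ only if $Z_n$ belongs to
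\[
B'=\{z:|Hz-q|\le Ce_1(1+|z|)^2\}.
\]
Splitting $\R$ into unit intervals shows that $\int_{B'}e^{-c|z|}dz\le Ce_1$. Multiplication by $H$ maps $\nu_\theta$ to $\nu_{\theta/H}$. Proposition \ref{prop:approx} and $f_\theta\le Ce^{-c|z|}$ now give, on $\Gamma'$,
\[
\Pr(\tilde Z_n\le\hat q_y\mid\cH)=\E\big[\nu_{\hat\theta/H}((-\infty,q])\mid\cH\big]+O(e_1+e_2).
\]
The same holds with a strict inequality on the left. Finally,
\[
\hat\theta/H-\theta_0=\zeta-(H-1)\theta_0+O\big(|\zeta|^2+(H-1)^2\big).
\]
As in the proof of Proposition \ref{prop:param}, Lemma \ref{lem:mom} shows that both this vector and its squared norm have integral $O(r_n)$ over $\Gamma'$. By Lemma \ref{lem:limit}, $\Pr(\tilde Z_n\le\hat q_y,\ L>l)=y\,\Pr(L>l)+O(r_n)$. Taking the difference for the two values of $y$ proves the corollary. \qed

\end{document}
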